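\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand\gbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\E{{\mathbb E}}
\newcommand\F{{\mathbb F}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Manickam--Mikl\'{o}s--Singhi Problem for Vector Spaces: A Complete Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the $1$-dimensional subspaces of $\F_q^n$ real weights that add up to zero, and let the weight of any subspace be the total weight of the $1$-dimensional subspaces inside it. In 1988, Manickam and Singhi conjectured that at least $\gbin{n-1}{k-1}_q$ of the $k$-dimensional subspaces have nonnegative weight when $n \geq 4k$. Chowdhury, Sarkis, and Shahriari proved this for $n \geq 3k$, and Ihringer proved it for $n \geq 2k$ when $q$ is large in terms of $k$.

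We prove the bound in the optimal range $n \geq 2k$ for every $q$. More generally, we show that for all $1 \leq k < n$ and all $q$, the least possible number of nonnegative $k$-dimensional subspaces is $\min\{\gbin{n-1}{k-1}_q, \gbin{n-1}{k}_q\}$, and we determine all extremal families. We also obtain a stability theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper goes back to the following conjecture of Manickam, Mikl\'{o}s, and Singhi \cite{mm, ms}.

\begin{conjecture}
\label{conj:sets}
If $n \geq 4k$ and $x_1 + \cdots + x_n \geq 0$, then $\sum_{i \in S} x_i \geq 0$ for at least $\binom{n-1}{k-1}$ of the $k$-element subsets $S$ of $\{1, \ldots, n\}$.
\end{conjecture}

As in the Erd\H{o}s--Ko--Rado theorem, the bound is attained by the $k$-element subsets through one element. Conjecture~\ref{conj:sets} was verified for $n \geq 33k^2$ by Alon, Huang, and Sudakov \cite{ahs}, for $n \geq 8k^2$ by Chowdhury, Sarkis, and Shahriari \cite{css}, and for $n \geq 10^{46}k$ by Pokrovskiy \cite{pok}. Full proofs have just appeared in preprints of Fan and Chen \cite{fc}, of Iarovikova, Kupavskii, and Tian \cite{ikt}, and of Wen and Lv \cite{wl}. The last of these also lowers the constant $4$ slightly for large $k$. We add nothing to these results on sets. Our concern is the companion problem for vector spaces.

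Let $V$ be a vector space of dimension $n$ over $\F_q$. We call a subspace of dimension $k$ a \emph{$k$-space}; \emph{points} are $1$-spaces and \emph{hyperplanes} are $(n-1)$-spaces. Put
\[
[a] = \frac{q^a-1}{q-1} \qquad \text{and} \qquad \gbin{a}{k} = \frac{[a][a-1]\cdots[a-k+1]}{[k][k-1]\cdots[1]},
\]
so that $V$ has $[n]$ points and $\gbin{n}{k}$ $k$-spaces. A \emph{star} is the family of all $\gbin{n-1}{k-1}$ $k$-spaces through a point. A \emph{dual star} is the family of all $\gbin{n-1}{k}$ $k$-spaces inside a hyperplane.

A \emph{weighting} is a real function $f$ on the points of $V$ whose values add up to zero. The \emph{weight} of a subspace $S$ is $f(S) = \sum_{P \subset S} f(P)$, and we call $S$ \emph{negative} or \emph{nonnegative} according to its weight. We write $\cN$ for the family of nonnegative $k$-spaces.

There are two basic examples. If $f$ is the indicator function of a point minus its mean, then $\cN$ is a star. If $f$ is the indicator function of the points of a hyperplane minus its mean, then $\cN$ is a dual star, because $[k-1]/[k] < [n-1]/[n]$ for $k<n$. The dual star is the smaller family exactly when $n < 2k$. The range in the next conjecture therefore cannot be extended to any $n$ with $k<n<2k$.

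\begin{conjecture}
\label{conj:vec}
If $n \geq 2k$, then every weighting of $V$ has at least $\gbin{n-1}{k-1}$ nonnegative $k$-spaces.
\end{conjecture}

Manickam and Singhi \cite{ms} made this conjecture for $n \geq 4k$ and proved it when $k$ divides $n$. Their conjecture was settled by Huang and Sudakov \cite{hs} and by Chowdhury, Sarkis, and Shahriari \cite{css}. The latter authors reached $n \geq 3k$ and suggested that $n \geq 2k$ might suffice. Ihringer \cite{ihr} stated the conjecture in this form and proved it for $q \geq q_0(k)$. His theorem trades the dimension against the size of the field. It does not enter the range $2k < n < 3k$ when $q < 32$, and at $n = 2k+1$ its bound on $q$ grows faster than exponentially in $k$. He also reports an unpublished proof for $(n,k) = (5,2)$, due to Chowdhury, Sarkis, and Shahriari for $q>2$ and extended by him to all $q$.

Our main result proves Conjecture~\ref{conj:vec} and solves the problem for $k<n<2k$ as well. In the language of \cite{ms}, it gives the first distribution invariant of every Grassmann scheme.

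\begin{theorem}
\label{thm:main}
Let $q$ be a prime power and let $1 \leq k < n$. For every weighting of $V$,
\[
|\cN| \geq \min \left\{ \gbin{n-1}{k-1}, \gbin{n-1}{k} \right\}.
\]
Equality holds if and only if $\cN$ is a star and $n \geq 2k$, or $\cN$ is a dual star and $n \leq 2k$.
\end{theorem}

The bound also holds when the total weight is positive, since subtracting the mean weight from each point can only shrink $\cN$.

Our second result describes the weightings that come within a factor of two of the minimum. Part (ii) is a vector space counterpart of the Hilton--Milner type theorems for sets in \cite{ahs, wl}.

\begin{theorem}
\label{thm:stab}
Let $k \geq 2$ and $n > 2k$, put $\varepsilon = 16q^{k+1-n}$, and fix a weighting of $V$.
\begin{enumerate}[(i)]
\item If $|\cN| \leq 2\gbin{n-1}{k-1}$, then $\cN$ contains a proportion at least $1-\varepsilon$ of some star or dual star.
\item If $\cN$ contains no star, then $|\cN| \geq (1-2\varepsilon)\gbin{n-1}{k-1} + D$, where
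\[
D = \begin{cases}
q^{(n-k)(k-1)} & \text{if $n < 3k$,} \\
q^{k(k-1)}\gbin{n-k-1}{k-1} & \text{if $n \geq 3k$.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

For $n \geq 3k$, an example in Section~\ref{sec:stab} shows that (ii) is sharp apart from the term involving $\varepsilon$. We do not determine the exact minimum in (ii).

The proof of Theorem~\ref{thm:main} follows the plan of \cite{css}: a spectral argument forces a small family $\cN$ to contain much of a star, and a counting argument finds many members of $\cN$ outside that star. Our counting argument is theirs, with minor changes. The spectral argument in \cite{css, ihr} counts the $k$-spaces that meet several heavy $k$-spaces, and this is where $n \geq 3k$ or a large field is needed. We proceed differently. We show that a small family $\cN$ supports a function that is almost linear, and then use an exact formula for the third moment of a linear function to locate a point or hyperplane on which $\cN$ is dense.

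Two of the ideas involved have precedents. The first step uses the classical nodal domain inequality for the positive part of an eigenfunction, which was applied to the problem for sets in \cite{ikt}. Higher moments have been used to find dense stars and dual stars in work on expansion in Grassmann graphs \cite{dkkms, kms}; see also the related structure theorem in \cite{flm}. We do not use the results of these papers, since we need constants that are good enough for the smallest parameters.

\section{Linear Functions on the Grassmann Graph}
\label{sec:linear}

From now on $m = n-k$. In this section we assume that $2 \leq k \leq n-2$, and we compute the moments that will be needed later.

We will often use the identity $[a+b] = [a] + q^a[b]$. Since $q[j-1]/[j] = 1 - 1/[j]$ and $[n]/[n-2] \leq q^2(1+1/[n-2])$, we have
\begin{equation}
\label{eq:simple}
\frac{[j-1][n-1]}{[j][n-2]} \leq 1 \qquad \text{and} \qquad \frac{[j-1][n]}{[j][n-2]} \leq q \qquad \text{for } 2 \leq j \leq n-2.
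\end{equation}

Expectations are taken over a uniformly random $k$-space $S$. For real functions on the $k$-spaces we put $\langle u,v \rangle = \E uv$ and $\|u\|^2 = \E u^2$. The letters $P$ and $H$ always denote points and hyperplanes. Let $\chi_P$ and $\chi_H$ be the indicator functions of the corresponding star and dual star. Their means are
\[
\alpha = \frac{[k]}{[n]} \qquad \text{and} \qquad \beta = \frac{[m]}{[n]},
\]
respectively. If $X$ is a point or a hyperplane, then $\E(u \mid X)$ and $\Var(u \mid X)$ denote the mean and variance of $u$ conditional on $\chi_X = 1$. We abbreviate $\E(u \mid X)$ to $u_X$.

Let $\cL$ be the span of the functions $\chi_P$; we call its members \emph{linear}. Let $\Pi$ be the orthogonal projection onto $\cL$. The space $\cL$ contains the constants. It also contains every $\chi_H$, because $\sum_{P \subset H} \chi_P = [k-1] + q^{k-1}\chi_H$. The annihilator map $S \mapsto S^{\perp}$, from the $k$-spaces of $V$ to the $m$-spaces of the dual space $V^*$, interchanges stars and dual stars. It therefore preserves linearity.

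Let $\cL_0$ be the space of linear functions with mean zero. Each $h \in \cL_0$ has the form $h(S) = w(S)$ for a weighting $w$. A given $d$-space lies in $S$ with probability $\pi_d = \prod_{i<d} [k-i]/[n-i]$. Thus $\pi_1 = \alpha$ and $\pi_1 - \pi_2 = \alpha\lambda$, where
\[
\lambda = 1 - \frac{[k-1]}{[n-1]} = \frac{q^{k-1}[m]}{[n-1]}.
\]
Using $\sum_P w(P) = 0$, we obtain
\begin{equation}
\label{eq:basic}
h_P = \lambda\, w(P), \qquad h_H = \frac{[k]}{[n-1]}\, w(H), \qquad \|h\|^2 = \alpha\lambda \sum_P w(P)^2 .
\end{equation}
The numbers $h_P$ add up to zero, and so do the numbers $h_H$. In particular, $\max_P h_P$ and $\max_H h_H$ are nonnegative. Finally, put
\[
A = \frac{[m-1][n-1]}{[m][n-2]} \qquad \text{and} \qquad B = \frac{[k-1][n-1]}{[k][n-2]}.
\]
By \eqref{eq:simple}, both are at most $1$. Note also that
\begin{equation}
\label{eq:Alambda}
A\lambda = \frac{q^{k-1}[m-1]}{[n-2]} = 1 - \frac{[k-1]}{[n-2]}.
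\end{equation}

The first lemma says that a large third moment must come from a point or a hyperplane.

\begin{lemma}
\label{lem:third}
If $h \in \cL_0$, then
\[
\E h^3 \leq \|h\|^2 \Big( A \max_P h_P + B \max_H h_H \Big).
\]
\end{lemma}

\begin{proof}
For $d = 1,2,3$, let $\sigma_d$ be the sum of $w(P)w(Q)w(R)$ over the ordered triples of points that span a $d$-space. Then $\sigma_1 = \sum_P w(P)^3$ and $\sigma_1 + \sigma_2 + \sigma_3 = 0$, so
\[
\E h^3 = (\pi_1 - \pi_3)\sigma_1 + (\pi_2 - \pi_3)\sigma_2 .
\]
A $d$-space lies in $[n-d]$ hyperplanes. Expanding in the same way therefore gives
\begin{equation}
\label{eq:hyper}
\sum_H w(H)^2 = q^{n-2}\sum_P w(P)^2, \qquad \sum_H w(H)^3 = q^{n-3}\big( (q+1)\sigma_1 + \sigma_2 \big).
\end{equation}
Eliminating $\sigma_2$, we find that
\[
\E h^3 = \big( (\pi_1 - \pi_2) - q(\pi_2 - \pi_3) \big) \sum_P w(P)^3 + (\pi_2 - \pi_3)\, q^{3-n} \sum_H w(H)^3 .
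\]
Now $\pi_2 - \pi_3 = \alpha\lambda [k-1]/(q[n-2])$. By \eqref{eq:basic} and \eqref{eq:Alambda}, the last identity becomes
\[
\E h^3 = A \sum_P \alpha\lambda\, w(P)^2 \, h_P + B \sum_H \alpha\lambda\, q^{2-n} w(H)^2 \, h_H .
\]
In each of the two sums, the coefficients of the $h_P$ or $h_H$ are nonnegative, and they add up to $\|h\|^2$ by \eqref{eq:basic} and \eqref{eq:hyper}.
\end{proof}

Next we bound the variance of a linear function on a star or dual star.

\begin{lemma}
\label{lem:var}
If $h \in \cL_0$, then for every hyperplane $H$ and every point $P$,
\begin{align}
\Var(h \mid H) &\leq \frac{A[n]}{[n-1]} \left( \|h\|^2 - \frac{\beta}{1-\beta}\, h_H^2 \right), \label{eq:varH} \\
\Var(h \mid P) &\leq \frac{B[n]}{[n-1]} \left( \|h\|^2 - \frac{\alpha}{1-\alpha}\, h_P^2 \right). \label{eq:varP}
\end{align}
In particular, both variances are at most $q\|h\|^2$.
\end{lemma}

\begin{proof}
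Let $\overline{w}$ be the mean of $w$ over the points of $H$. Apply the last formula of \eqref{eq:basic} to the weighting $w - \overline{w}$ of the space $H$. By \eqref{eq:Alambda},
\[
\Var(h \mid H) = \frac{[k]}{[n-1]} A\lambda \sum_{P \subset H} (w(P) - \overline{w})^2 \leq \frac{[k]}{[n-1]} A\lambda \sum_{P} w(P)^2 = \frac{A[n]}{[n-1]} \|h\|^2 .
\]
Now replace $h$ by $h - h_H(\chi_H - \beta)/(1-\beta)$. This function lies in $\cL_0$, has the same variance as $h$ conditional on $H$, and has squared norm $\|h\|^2 - \beta h_H^2/(1-\beta)$. This proves \eqref{eq:varH}. Applying \eqref{eq:varH} to the $m$-spaces of $V^*$ gives \eqref{eq:varP}. The final claim follows from \eqref{eq:simple}.
\end{proof}

The projection of a nonnegative function may take negative values, but we can bound them.

\begin{lemma}
\label{lem:floor}
If $u \geq 0$ and $\E u = 1$, then $\Pi u \geq -a$ everywhere, where
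\[
a = \frac{[k-1][n]}{q^{k-1}[m]}.
\]
\end{lemma}

\begin{proof}
Write $\Pi u = 1 + h$ with $h \in \cL_0$. As $\chi_P \in \cL$, we have $1 + h_P = u_P \geq 0$. Hence $w(P) \geq -1/\lambda$ for every $P$ by \eqref{eq:basic}, and $\Pi u \geq 1 - [k]/\lambda = -a$.
\end{proof}

Two $k$-spaces $S$ and $T$ are adjacent in the \emph{Grassmann graph}, written $S \sim T$, if $\dim(S \cap T) = k-1$. The Laplacian of this graph is given by $(\Delta u)(S) = \sum_{T \sim S} (u(S) - u(T))$. We need its spectrum, for which see \cite{del} or \cite[Section 9.3]{bcn}. For $k \leq m$, the eigenvalues of $\Delta$ in increasing order are $[j][n+1-j]$ for $0 \leq j \leq k$. The eigenspace for $j = 0$ consists of the constants, and the eigenspace for $j = 1$ is $\cL_0$. Thus $\Delta$ acts on $\cL_0$ as multiplication by $[n]$, and all its eigenvalues on $\cL^{\perp}$ are at least
\begin{equation}
\label{eq:gap}
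[2][n-1] = [n] + q[n-2].
\end{equation}

\section{Bounds from Moments}
\label{sec:moments}

The goal of this section is Lemma~\ref{lem:key}, which shows that a small family $\cN$ must be dense in a star or in a dual star. Throughout the section, $2 \leq k < m$ and $f$ is a nonzero weighting. We put
\[
p = |\cN| \Big/ \gbin{n}{k} \qquad \text{and} \qquad \kappa = \frac{[n]}{q[n-2]}.
\]
The bound in Conjecture~\ref{conj:vec} says that $p \geq \alpha$. For a point or hyperplane $X$, let $\phi(X)$ be the proportion of the corresponding star or dual star that lies in $\cN$.

We record three estimates:
\begin{equation}
\label{eq:kappa}
\kappa \geq q, \qquad \kappa\alpha = \frac{[k]}{q[n-2]} \leq q^{1-m}, \qquad a\kappa\alpha = \frac{[k-1][n]}{[k][n-2]} \cdot \frac{[k]^2}{q^k[m]} \leq 1 .
\end{equation}
The last one follows from \eqref{eq:simple}, together with $q[k] \leq [m]$ and $[k] \leq q^k$.

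We begin by showing that if $p$ is small, then $\cN$ supports a function that is nearly linear.

\begin{lemma}
\label{lem:nodal}
There is a nonzero function $u \geq 0$, vanishing outside $\cN$, such that $\|\Pi u\|^2 \geq (1-\kappa p)\|u\|^2$.
\end{lemma}

\begin{proof}
Let $b(S) = f(S)$ and $u = \max\{b,0\}$. The function $b$ lies in $\cL_0$ and is nonzero by \eqref{eq:basic}, so $u \neq 0$. If $u(S) > 0$, then $u(S) = b(S)$, and $u \geq b$ gives
\[
(\Delta u)(S) \leq (\Delta b)(S) = [n]u(S).
\]
Hence $\langle u, \Delta u \rangle \leq [n]\|u\|^2$. Write $u = \E u + u_1 + e$ with $u_1 \in \cL_0$ and $e \in \cL^{\perp}$. By \eqref{eq:gap},
\[
[n]\|u_1\|^2 + \big([n] + q[n-2]\big)\|e\|^2 \leq [n]\big( (\E u)^2 + \|u_1\|^2 + \|e\|^2 \big).
\]
So $\|e\|^2 \leq \kappa (\E u)^2$. Since $u$ vanishes outside $\cN$, the Cauchy--Schwarz inequality gives $(\E u)^2 \leq p\|u\|^2$.
\end{proof}

The function in Lemma~\ref{lem:nodal} is not convenient to work with directly. We replace it by the best function of its kind, which satisfies an eigenvalue equation.

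\begin{lemma}
\label{lem:eigen}
If $\kappa p < 1$, then there are a number $\rho$ with $1 - \kappa p \leq \rho \leq 1$, a subfamily $\cM \subset \cN$, and a function $g \in \cL$, such that $\E g = 1$, $g > 0$ on $\cM$, and
\begin{equation}
\label{eq:eigen}
\Pi(\one_{\cM}\, g) = \rho g .
\end{equation}
\end{lemma}

\begin{proof}
Among the nonnegative functions of norm $1$ that vanish outside $\cN$, let $u$ maximize $\|\Pi u\|^2$, and let $\rho$ be the maximum. By Lemma~\ref{lem:nodal}, $1 - \kappa p \leq \rho \leq 1$. Put $g = \Pi u$, $\cM = \{S \in \cN : g(S) > 0\}$, and $v = \one_{\cM}\, g$. Then
\begin{equation}
\label{eq:chain}
\rho = \langle u, g \rangle \leq \langle u, v \rangle \leq \|v\| .
\end{equation}
On the other hand, $v$ is nonnegative and vanishes outside $\cN$, so $\|\Pi v\| \leq \sqrt{\rho}\,\|v\|$. Hence
\[
\|v\|^2 = \langle v, g \rangle = \langle \Pi v, g \rangle \leq \sqrt{\rho}\,\|v\| \cdot \sqrt{\rho},
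\]
and $\|v\| \leq \rho$. Equality thus holds throughout \eqref{eq:chain}, which forces $v = \rho u$. Applying $\Pi$ gives \eqref{eq:eigen}. Finally, $\E g = \E u > 0$, so we may rescale $g$ to have mean $1$.
\end{proof}

For $0 < \delta < 1$ and $0 \leq t < 1-\delta$, define
\[
c_{\delta}(t) = \frac{\sqrt{t(1-t)}}{1-\delta-t}.
\]
This is increasing in $t$, since both $t/(1-\delta-t)$ and $(1-t)/(1-\delta-t)$ are. We now show that the function of Lemma~\ref{lem:eigen} has a large third moment, and that its conditional means are small wherever $\cN$ is not dense.

\begin{lemma}
\label{lem:three}
Suppose that $p \leq x\alpha$ and $\kappa p \leq \delta < 1$. Then there is $h \in \cL_0$ with the following properties, where $G = 1 + \|h\|^2$.
\begin{enumerate}[(i)]
\item $G \geq (1-\delta)/p$.
\item $\E h^3 \geq (1-\delta)G^2 - (3+x)G + 2$.
\item If $X$ is a point or hyperplane with $\phi(X) \leq t < 1-\delta$, then
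\[
0 \leq 1 + h_X \leq c_{\delta}(t)\sqrt{\Var(h \mid X)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho$, $\cM$, and $g$ from Lemma~\ref{lem:eigen}, and put $h = g-1$, so that $G = \E g^2$. Taking the inner product of \eqref{eq:eigen} with the linear functions $1$, $g$, and $\chi_X$, we obtain
\begin{equation}
\label{eq:tests}
\E(\one_{\cM}\, g) = \rho, \qquad \E(\one_{\cM}\, g^2) = \rho G, \qquad \E(\one_{\cM}\, g \mid X) = \rho\, g_X .
\end{equation}
The first two equations and the Cauchy--Schwarz inequality give $\rho^2 \leq p\rho G$. This proves (i).

Since $g > 0$ on $\cM$, the Cauchy--Schwarz inequality also gives
\[
\E(\one_{\cM}\, g^3) \geq \frac{\big(\E(\one_{\cM}\, g^2)\big)^2}{\E(\one_{\cM}\, g)} = \rho G^2 .
\]
The function $g$ is the projection of $\one_{\cM}\, g/\rho$, which is nonnegative and has mean $1$. So $g \geq -a$ by Lemma~\ref{lem:floor}, and hence $g^3 \geq -ag^2$. By \eqref{eq:tests} and \eqref{eq:kappa},
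\[
\E\big((1-\one_{\cM})\, g^3\big) \geq -a(1-\rho)G \geq -a\kappa p\, G \geq -xG .
\]
As $\E h^3 = \E g^3 - 3G + 2$, this proves (ii).

The last equation of \eqref{eq:tests} shows that $g_X = 1 + h_X$ is nonnegative. Let $s = \E(\one_{\cM} \mid X)$, so that $s \leq \phi(X) \leq t$. The same equation gives
\[
(\rho - s)\, g_X = \Cov(\one_{\cM}, g \mid X) \leq \sqrt{s(1-s)}\, \sqrt{\Var(h \mid X)} .
\]
Now (iii) follows from $\rho \geq 1-\delta$ and $c_{\delta}(s) \leq c_{\delta}(t)$.
\end{proof}

Comparing Lemma~\ref{lem:three} with the upper bounds of Section~\ref{sec:linear} yields an inequality in which $n$, $k$, and $q$ no longer appear.

\begin{lemma}
\label{lem:key}
Suppose that $p \leq x\alpha$ and $\kappa p \leq \delta < 1$. Suppose also that $\phi(P) \leq s$ for every point $P$ and $\phi(H) \leq t$ for every hyperplane $H$, where $s,t < 1-\delta$. Then
\begin{equation}
\label{eq:key}
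c_{\delta}(s) + c_{\delta}(t) \geq \frac{(1-\delta)^2 - (1+x)\delta/2}{\sqrt{\delta(1-\delta)}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $C = c_{\delta}(s) + c_{\delta}(t)$, and take $h$ and $G$ from Lemma~\ref{lem:three}. By Lemma~\ref{lem:three}(iii) and Lemma~\ref{lem:var},
\[
\max_P h_P + \max_H h_H \leq C\sqrt{qG} - 2 .
\]
Both maxima are nonnegative and $A,B \leq 1$. Hence Lemma~\ref{lem:third} and Lemma~\ref{lem:three}(ii) give
\[
(1-\delta)G^2 - (3+x)G + 2 \leq (G-1)\big( C\sqrt{qG} - 2 \big).
\]
Adding $2(G-1)$ to both sides and dividing by $G$, we get
\[
(1-\delta)G - (1+x) \leq C\sqrt{qG}.
\]
With $y = \sqrt{G/q}$, this says that
\[
C \geq (1-\delta)y - \frac{1+x}{qy} \geq (1-\delta)y - \frac{1+x}{2y}.
\]
The right side increases with $y$. By Lemma~\ref{lem:three}(i) and $\kappa \geq q$, we have $y^2 \geq (1-\delta)/(qp) \geq (1-\delta)/\delta$. Substituting this value gives \eqref{eq:key}.
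\end{proof}

\section{Bounds from Partitions}
\label{sec:partitions}

In this section we show that a single negative $k$-space forces many nonnegative $k$-spaces that meet it trivially. The argument is that of \cite[Section 4]{css}, which rests on a construction of Beutelspacher \cite{beu}. We give a short version in which cosets take the place of a random linear map.

\begin{lemma}
\label{lem:cosets}
Let $U \subset Y$ be subspaces of $V$ with $\dim U = d \geq k$ and $\dim Y = d+k$. The complements of $U$ in $Y$ fall into $q^{d(k-1)}$ classes, each of which partitions the points of $Y$ outside $U$. In particular, if $f(Y) \geq f(U)$, then at least $q^{d(k-1)}$ of these complements are nonnegative.
\end{lemma}

\begin{proof}
Identify $U$ with $\F_{q^d}$ and $Y$ with $Z \oplus U$, where $Z$ is a $k$-dimensional $\F_q$-subspace of $\F_{q^d}$. The complements of $U$ are the graphs of the $q^{dk}$ $\F_q$-linear maps $L \colon Z \to U$. Let the class of $L$ consist of the $q^d$ maps $z \mapsto Lz + cz$ with $c \in \F_{q^d}$. A vector $(z,y)$ with $z \neq 0$ lies on the graph of exactly one of these maps, namely the one with $c = (y - Lz)/z$. So each class is a partition as claimed, and the weights of its members add up to $f(Y) - f(U)$.
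\end{proof}

To apply Lemma~\ref{lem:cosets} with $Y = V$, we enlarge a negative $k$-space to a negative $m$-space.

\begin{lemma}
\label{lem:negative}
If $n \geq 2k$ and $T$ is a negative $k$-space, then at least $q^{m(k-1)}$ nonnegative $k$-spaces meet $T$ trivially.
\end{lemma}

\begin{proof}
Let $W$ be a negative $j$-space with $j \leq n-2$. Each point outside $W$ lies in exactly one of the $[n-j]$ $(j+1)$-spaces through $W$. The weights of these spaces therefore add up to $([n-j]-1)f(W) < 0$, and one of them is negative. Repeating this step, we find a negative $m$-space $U \supset T$. Now apply Lemma~\ref{lem:cosets} with $Y = V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Stars and dual stars have the sizes stated in the introduction, so it remains to prove the lower bound and to show that no other family attains it. We treat the ranges $n > 2k$, $n = 2k$, and $n < 2k$ in turn.

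\subsection*{The range $n > 2k$}

If $k = 1$, then some point is nonnegative, and a single point is a star. So let $k \geq 2$. Suppose that $|\cN| \leq \gbin{n-1}{k-1}$ and that $\cN$ is not a star. We shall reach a contradiction.

We have $f \neq 0$ and $p \leq \alpha$, and $\cN$ contains no star. Thus every point $P$ lies in a negative $k$-space. By Lemma~\ref{lem:negative}, at least $q^{m(k-1)}$ members of $\cN$ avoid $P$. Hence, for all points $P$ and hyperplanes $H$,
\begin{equation}
\label{eq:phi}
\phi(P) \leq 1 - q^{m(k-1)} \Big/ \gbin{n-1}{k-1}, \qquad \phi(H) \leq \gbin{n-1}{k-1} \Big/ \gbin{n-1}{k} = \frac{[k]}{[m]} .
\end{equation}
As $2 \leq k < m$, the condition $q^{m-1} \geq 16$ fails only when $(n,k,q)$ is one of $(6,2,2)$, $(5,2,3)$, $(7,3,2)$, and $(5,2,2)$.

\medskip
\noindent\textbf{Case 1: $q^{m-1} \geq 16$.} We have
\[
q^{m(k-1)} \Big/ \gbin{n-1}{k-1} = \prod_{i=1}^{k-1} \frac{q^m(q^i-1)}{q^{m+i}-1} > \prod_{i \geq 1} (1 - 2^{-i}) > \frac12 \cdot \frac34 \cdot \frac78 \cdot \frac{15}{16} \cdot \frac{15}{16} > \frac27 .
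\]
By \eqref{eq:kappa} and \eqref{eq:phi}, Lemma~\ref{lem:key} applies with $x = 1$, $\delta = 1/16$, $s = 5/7$, and $t = 1/2$. The left side of \eqref{eq:key} is $16\sqrt{10}/25 + 8/7 < 3.2$, and the right side is $209/(16\sqrt{15}) > 3.3$. This is a contradiction.

\medskip
\noindent\textbf{Case 2: $(n,k,q) = (6,2,2)$ or $(5,2,3)$.} For the first triple, $\kappa\alpha = 1/10$ and the bounds in \eqref{eq:phi} are $15/31$ and $1/5$. For the second, $\kappa\alpha = 4/39$ and the bounds are $13/40$ and $4/13$. In both cases Lemma~\ref{lem:key} applies with $x = 1$, $\delta = 1/9$, $s = 1/2$, and $t = 1/3$. The left side of \eqref{eq:key} is $9/7 + 3\sqrt{2}/5 < 2.14$, and the right side is $55/(18\sqrt{2}) > 2.16$. This is again a contradiction.

\medskip
\noindent\textbf{Case 3: $(n,k,q) = (7,3,2)$.} We repeat the proof of Lemma~\ref{lem:key} with the exact constants
\[
\alpha = \frac{7}{127}, \quad \beta = \frac{15}{127}, \quad A = \frac{147}{155} < 0.95, \quad B = \frac{27}{31} < 0.871, \quad \delta = \kappa\alpha = \frac{7}{62}.
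\]
Take $h$ from Lemma~\ref{lem:three} with $x = 1$, and put $z = \|h\|$. Part (i) of that lemma gives $1 + z^2 \geq \frac{55}{62} \cdot \frac{127}{7} > 16.09$, so $z > 3.88$. Part (ii) gives
\begin{equation}
\label{eq:lower732}
\frac{\E h^3}{z^2} \geq \frac{55}{62}z^2 - \frac{69}{62}\left( 2 + \frac{1}{z^2} \right) \geq 0.887z^2 - 2.3 .
\end{equation}
The bounds in \eqref{eq:phi} are $s = 395/651$ and $t = 7/15$, and
\[
c_{\delta}(s)^2 \frac{B[n]}{[n-1]} = \frac{1024 \cdot 395}{365^2} \cdot \frac{381}{217} < 5.34, \qquad
c_{\delta}(t)^2 \frac{A[n]}{[n-1]} = \frac{62^2 \cdot 56}{391^2} \cdot \frac{889}{465} < 2.7 .
\]
Since $\alpha/(1-\alpha) = 7/120$ and $\beta/(1-\beta) = 15/112$, Lemma~\ref{lem:three}(iii) together with \eqref{eq:varP} and \eqref{eq:varH} yields
\[
(1+h_P)^2 + 0.31h_P^2 \leq 5.34z^2, \qquad (1+h_H)^2 + 0.36h_H^2 \leq 2.7z^2 .
\]
For $r \geq 0$ we have $(1+y)^2 + ry^2 \geq (1+r)\big(y + 1/(1+r)\big)^2$. It follows that
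\[
h_P \leq 2.02z - 0.76, \qquad h_H \leq 1.41z - 0.73
\]
for all $P$ and $H$. Lemma~\ref{lem:third} now gives $\E h^3/z^2 \leq 3.15z - 1.35$. Comparing this with \eqref{eq:lower732}, we obtain $0.887z^2 - 3.15z - 0.95 \leq 0$, which is false for $z > 3.88$.

\medskip
\noindent\textbf{Case 4: $(n,k,q) = (5,2,2)$.} Here we count walks. We call $2$-spaces \emph{lines}. We have $|\cN| \leq 15$, and by \eqref{eq:phi} every point lies on at most $7$ lines of $\cN$. The Grassmann graph has degree $42$ and $[n] = 31$, so the weights of the neighbors of any line $S$ add up to $11f(S)$. Discarding the negative terms,
\begin{equation}
\label{eq:eleven}
\sum_{T \in \cN,\ T \sim S} f(T) \geq 11f(S).
\end{equation}
Let $L$ be a line of largest weight, so that $f(L) > 0$. By \eqref{eq:eleven}, the number $d$ of neighbors of $L$ in $\cN$ is at least $11$. Applying \eqref{eq:eleven} twice shows that there are at least $121$ walks $L \sim S \sim T$ with $S,T \in \cN$.

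Let $d_1 \geq d_2 \geq d_3$ be the numbers of lines of $\cN \setminus \{L\}$ through the three points $P_1, P_2, P_3$ of $L$. Then $d_1 \leq 6$ and $11 \leq d = d_1 + d_2 + d_3 \leq 14$. The walks are of four types.
\begin{enumerate}[(a)]
\item There are $d$ walks with $T = L$.
\item There are $\sum_i d_i(d_i - 1)$ walks in which $S$ and $T$ meet $L$ in the same point.
\item Suppose that $S$ and $T$ meet $L$ in different points. Then $S$, $T$, and $L$ lie in a common $3$-space, which contains only two lines other than $L$ through each $P_i$. So for $i<j$, each line through $P_j$ other than $L$ forms such a pair with at most two lines through $P_i$. This gives at most $2(2d_2 + 4d_3)$ walks.
\item At most $14-d$ lines $T \in \cN$ are disjoint from $L$, and each has exactly $9$ common neighbors with $L$. This gives at most $9(14-d)$ walks.
\end{enumerate}
In total there are at most
\[
126 + d_1(d_1 - 9) + d_2(d_2 - 5) + d_3(d_3 - 1)
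\]
walks. As $4 \leq d_1 \leq 6$, we have $d_1(d_1-9) \leq -18$. If $d_2 \leq 5$, then the last two terms add up to at most $12$, because $d_3 \leq 4$. If $d_2 = 6$, then $d_3 \leq 2$ and they add up to at most $8$. So there are at most $120$ walks, a contradiction.

\subsection*{The case $n = 2k$}

The bound here is due to Manickam and Singhi \cite{ms}; we recall the argument to obtain the case of equality. A $k$-space $U$ and one of the classes in Lemma~\ref{lem:cosets} form a \emph{spread}, that is, a set of $q^k+1$ $k$-spaces that partition the points of $V$. Every image of this spread under $GL(V)$ has total weight zero, so it contains a member of $\cN$. The average number of members of $\cN$ in such an image is
\[
(q^k+1)\,|\cN| \Big/ \gbin{2k}{k} = |\cN| \Big/ \gbin{2k-1}{k-1},
\]
and the bound follows.

If equality holds, then every image contains exactly one member of $\cN$. Since $GL(V)$ is transitive on pairs of complementary $k$-spaces, any two members of $\cN$ intersect nontrivially. By the equality case of the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{tan}, a family of $\gbin{2k-1}{k-1}$ pairwise nontrivially intersecting $k$-spaces in a $2k$-space is a star or a dual star.

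\subsection*{The range $n < 2k$}

Define a function $f^*$ on the points of $V^*$ by $f^*(H^{\perp}) = f(H)$. It is a weighting, because every point of $V$ lies in the same number of hyperplanes. Of the hyperplanes through a $k$-space $S$, all $[m]$ contain a given point of $S$, and exactly $[m-1]$ contain a given point outside $S$. Hence
\[
f^*(S^{\perp}) = \sum_{H \supset S} f(H) = [m]f(S) - [m-1]f(S) = q^{m-1}f(S).
\]
Thus $S \in \cN$ if and only if the $m$-space $S^{\perp}$ is nonnegative for $f^*$. Since $n > 2m$, the first part of the proof gives $|\cN| \geq \gbin{n-1}{m-1} = \gbin{n-1}{k}$. Equality holds only if the spaces $S^{\perp}$ with $S \in \cN$ form a star, that is, only if $\cN$ is a dual star. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:stab}}
\label{sec:stab}

We first use Theorem~\ref{thm:main} to improve Lemma~\ref{lem:negative} when $n \geq 3k$.

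\begin{lemma}
\label{lem:quotient}
If $n \geq 3k$ and $T$ is a negative $k$-space, then at least $q^{k(k-1)}\gbin{m-1}{k-1}$ nonnegative $k$-spaces meet $T$ trivially.
\end{lemma}

\begin{proof}
Give each point $W/T$ of $V/T$ the weight $f(W) - f(T)$. Then every subspace $Y/T$ has weight $f(Y) - f(T)$, and the total weight is $-f(T) > 0$. Since $\dim V/T = m \geq 2k$, Theorem~\ref{thm:main} and the remark after it provide at least $\gbin{m-1}{k-1}$ $2k$-spaces $Y \supset T$ with $f(Y) \geq f(T)$. By Lemma~\ref{lem:cosets}, each of them contains at least $q^{k(k-1)}$ nonnegative complements $S$ of $T$. No $S$ is counted twice, as $Y = S + T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
(i) We may assume that $\varepsilon < 1$. We have $p \leq 2\alpha < 1$, so $f \neq 0$. Put $\delta = \varepsilon/8 = 2q^{1-m}$, so that $\kappa p \leq \delta < 1/8$ by \eqref{eq:kappa}. If (i) fails, then Lemma~\ref{lem:key} applies with $x = 2$ and $s = t = 1 - 8\delta$. The left side of \eqref{eq:key} is
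\[
\frac{2\sqrt{8\delta(1-8\delta)}}{7\delta} < \frac{1-4\delta}{\sqrt{\delta}},
\]
while the right side is at least $(1 - 7\delta/2)/\sqrt{\delta}$. This is a contradiction.

(ii) The number $D$ counts the $k$-spaces through a point $Q$ that trivially meet a fixed subspace not containing $Q$; this subspace has dimension $m$ if $n<3k$ and dimension $k$ if $n \geq 3k$. Hence $D \leq \gbin{n-1}{k-1}$, and we may assume that $\varepsilon < 1$ and $|\cN| \leq 2\gbin{n-1}{k-1}$. By (i), there is a point or hyperplane $X$ with $\phi(X) \geq 1-\varepsilon$.

If $X$ is a point, then it lies in a negative $k$-space, because $\cN$ contains no star. By Lemma~\ref{lem:negative} or Lemma~\ref{lem:quotient}, at least $D$ members of $\cN$ avoid $X$, so $|\cN| \geq (1-\varepsilon)\gbin{n-1}{k-1} + D$. If $X$ is a hyperplane, then $[m]/[k] \geq 2$ gives
\[
|\cN| \geq (1-\varepsilon)\gbin{n-1}{k} \geq 2(1-\varepsilon)\gbin{n-1}{k-1} \geq (1-2\varepsilon)\gbin{n-1}{k-1} + D. \qedhere
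\]
\end{proof}

Finally, we give the example promised in the introduction, which is modeled on the extremal family for sets in \cite{ahs, wl}. Fix a $k$-space $T$, a point $P \subset T$, and a point $Q \not\subset T$. Give $P$ weight $[k]-1$, the other points of $T$ weight $-1$, and all remaining points weight $0$. Then add $1/2$ to the weight of $Q$, and subtract $1/(2[n])$ from the weight of every point. The weight of a $k$-space $S$ is
\[
[k]\chi_P(S) - [\dim(S \cap T)] + \tfrac12\big(\chi_Q(S) - \alpha\big).
\]
So $\cN$ consists of the $k$-spaces through $P$ other than $T$, together with the $k$-spaces through $Q$ that meet $T$ trivially. Every point other than $P$ lies in a $k$-space that meets $T$ nontrivially and avoids $P$, and such a $k$-space is negative. Thus $\cN$ contains no star, and
\[
|\cN| = \gbin{n-1}{k-1} - 1 + q^{k(k-1)}\gbin{n-k-1}{k-1}.
\]

\end{document}
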